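\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\Ob}{\Omega^{\partial}}
\newcommand{\ttau}{\tilde\tau}
\newcommand{\ant}{\mathsf a}
\newcommand{\id}{\mathrm{Id}}

\begin{document}
\title[Moment conditions and range projections]{Moment conditions and range projections for the attenuated ray transform on simple surfaces}
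\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary complex connection and Higgs field on a simple surface, we characterize the range of the attenuated ray transform by moment conditions that involve only scattering data. From the same data we construct the orthogonal projection onto the range and prove that it is bounded on every Sobolev space. It follows that $I_0^*\tau^{-1}I_0$ is an isomorphism of $C^\infty(M)$ on every simple surface, which is the two-dimensional case $\gamma=0$ of a conjecture of Mazzeo and Monard.
\end{abstract}

\maketitle

\section{Introduction}

A Schwartz function on the space of lines in the plane is a Radon transform exactly when it satisfies the moment conditions of Helgason and Ludwig \cite{Hel}. This description of the range is a test, since it consists of linear conditions that can be checked on the data. On a disc there is also an explicit orthogonal projection onto the range, which turns noisy tomographic data into consistent data. The purpose of this paper is to obtain such a test and such a projection when the lines are replaced by the geodesics of a simple metric and a matrix attenuation is present.

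Let $(M,g)$ be a \emph{simple} surface: it is compact and oriented, its boundary is strictly convex, and it has no trapped geodesics and no conjugate points. Let $SM$ be the unit circle bundle, $\phi_t$ the geodesic flow, $X$ its generator and $\tau$ the exit time. With $\nu$ the inner unit normal, put $\mu(x,v)=g(v,\nu)$ on $\partial SM$ and $\partial_\pm SM=\{\pm\mu\ge0\}$.

A \emph{pair} is a function on $SM$ of the form $\A(x,v)=A_x(v)+\Phi(x)$. Here the connection $A$ is a smooth $n\times n$ matrix of complex 1-forms and the Higgs field $\Phi$ is a smooth complex matrix function. Neither is assumed skew-Hermitian. The attenuated ray transform of $f\in C^\infty(SM,\C^n)$ is $I_\A f=u|_{\partial_+SM}$, where
\[
(X+\A)u=-f,\qquad u|_{\partial_-SM}=0 .
\]
We write $\Omega_{[p,q]}$ for the smooth $\C^n$-valued functions on $SM$ whose Fourier modes in $v$ have degrees between $p$ and $q$. For example, $\Omega_{[-1,1]}$ consists of sums of functions and 1-forms. When $\Phi=0$, we write $I_A^m$ for the transform on symmetric $m$-tensors.

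Pestov and Uhlmann \cite{PU04} described the range for $\A=0$ as the image of a boundary operator. Our starting point is the following extension, due to Paternain, Salo and Uhlmann.

\begin{Theorem}[\cite{PSU}]\label{thm:PSU}
Let $A$ be a unitary connection on a simple surface. There are operators $P_\pm$, built from the scattering data and the fibrewise Hilbert transform, such that the range of $I^0_A$ is the range of $P_-$, and the range of $I^1_A$ is the range of $P_+$ plus the image under $I_A^1$ of a finite-dimensional space of $A$-harmonic 1-forms.
\end{Theorem}

Results of the same type were later proved for unitary pairs and magnetic flows by Ainsworth and Assylbekov \cite{AA}, and for scalar attenuations by Assylbekov, Monard and Uhlmann \cite{AMU}. Monard and Paternain \cite{MP} treated non-unitary connections under an injectivity assumption, which Paternain and Salo \cite{PS} then verified. Bohr and Paternain \cite{BP} gave a nonlinear version.

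These theorems parametrize the range. To recognize $u$ as data one must still find a smooth $w$ with $Pw=u$, and no criterion for solvability is given. (The second characterization in \cite{AMU} separates subspaces of the range by interior reconstruction, once $u=Pw$ is known.) Monard's survey \cite{Mo23} points out that $P_-$ is poorly understood on general simple surfaces and does not provide a projection onto the range. Tests are available in Euclidean geometry, also with attenuation \cite{No,ST}. For $\A=0$ on geodesic discs of constant curvature, moment conditions and a projection were obtained by Monard \cite{Mo16} and by Mishra and Monard \cite{MiM}, who diagonalized the boundary operators explicitly.

We remove the restrictions on both the metric and the attenuation. The boundary data we use are:
\begin{enumerate}
\item the scattering relation $\alpha:\partial SM\to\partial SM$;
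\item the scattering data $C$ of $\A$, where $C(z)$ is the transport matrix from $\alpha(z)$ to $z$;
\item the Fourier decomposition in the fibres of $\partial SM$.
\end{enumerate}
The first two define an involution $\sigma h=C\,(h\circ\alpha)$ on $C^\infty(\partial SM,\C^n)$. The pair $-\A^*$ gives in the same way $\sigma_*h=(C^*)^{-1}(h\circ\alpha)$. Every transform $I_\A f$ extends to a smooth function $u$ on $\partial SM$ with $\sigma u=-u$, and we denote the space of all such functions by $\cD$. The main result, stated in full as Theorem \ref{thm:main}, is as follows.

\begin{Theorem}\label{thm:intro}
Let $(M,g)$ be a simple surface, $\A$ any pair and $p<q$.
\begin{enumerate}
\item A function $u\in\cD$ belongs to $I_\A(\Omega_{[p,q]})$ if and only if
\[
\int_{\partial_+SM}(u,\omega)_{\C^n}\,\mu\,d\Sigma^2=0
\]
for every smooth $\omega$ with $\sigma_*\omega=\omega$ whose Fourier modes all have degree $>q$, or all have degree $<p$.
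\item The orthogonal projection onto the closure of $I_\A(\Omega_{[p,q]})$ is given by a formula in the boundary data. It is bounded on every Sobolev space $H^s(\partial SM)$, and it maps smooth functions onto $I_\A(\Omega_{[p,q]})$.
\item The boundary operators of Pestov--Uhlmann type have closed range in every $H^s(\partial SM)$, and can be inverted on their range without loss of derivatives.
\end{enumerate}
\end{Theorem}

When $\Phi=0$ this gives a test and a projection for $I_A^m$, for each $m\ge0$ and each complex connection (Theorem \ref{thm:tensor}). It also gives a parametrization as in Theorem \ref{thm:PSU}, with a boundary term in place of the $A$-harmonic forms. To our knowledge, all three parts of Theorem \ref{thm:intro} are new on general simple surfaces even for $\A=0$.

The regularity of the projection has a consequence in the interior. Let $I_0$ be the unattenuated transform on functions and $I_0^*$ the backprojection. Call $\mathbf t$ an \emph{$\alpha$-defining function} if $\mathbf t/\tau$ extends to a smooth positive $\alpha$-invariant function on $\partial SM$.

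\begin{Theorem}\label{thm:MM}
On every simple surface, and for every $\alpha$-defining function $\mathbf t$, the operator $I_0^*\,\mathbf t^{-1}I_0$ is an isomorphism of $C^\infty(M)$.
\end{Theorem}

Mazzeo and Monard \cite[Section 2.3]{MaM} conjectured that on a simple manifold with boundary defining function $\rho$, and for each $\gamma>-1$, the operator $I_0^*\mathbf t^{-2\gamma-1}I_0\rho^\gamma$ is an isomorphism of $C^\infty(M)$ for some $\mathbf t$. This was known on simple surfaces for $\gamma=-1/2$ \cite{MNP}, and on discs of constant curvature for all $\gamma$ \cite{Mo20,MMZ}. Theorem \ref{thm:MM} settles the case $\gamma=0$ in dimension two, for every choice of $\mathbf t$. We do not treat other exponents or higher dimensions.

The proofs rest on one observation. If $\Pi$ is a fibrewise Szeg\H o projection on the torus $\partial SM$, then $\Pi$ and $\sigma\Pi\sigma$ commute modulo smoothing operators, even at tangential directions. Consequently the range of the boundary operator can fail to be closed only through a sequence of smooth singular vectors with polynomial bounds. An estimate in the interior excludes such a sequence. The one deep result that we quote is the existence of holomorphic integrating factors \cite{BP}.

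Section \ref{sec:prelim} fixes notation. Section \ref{sec:range} contains the precise form of the main theorem, and Section \ref{sec:tensor} applies it to connections and tensors. In Section \ref{sec:adj} we study adjoints and deduce Theorem \ref{thm:MM}. The main theorem is proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $(M,g)$ is simple and $\A$ is a pair. Functions are $\C^n$-valued unless stated otherwise, and $I=I_\A$. The usual measures on $SM$ and $\partial SM$ are $d\Sigma^3$ and $d\Sigma^2$.

\subsection{Scattering data of a pair}
We use the following facts from \cite[Chapter 3]{book}. The surface $M$ is a disc. The function $\ttau(x,v)=\tau(x,v)-\tau(x,-v)$ is smooth on $SM$, and $\mu/\ttau$ extends to a smooth positive function on $\partial SM$. The scattering relation $\alpha(z)=\phi_{\ttau(z)}(z)$ is a smooth involution of $\partial SM$. It fixes the points where $\mu=0$, reverses the sign of $\ttau$, and preserves $|\mu|\,d\Sigma^2$. By the first variation formula, $\ttau|_{\partial SM}$ is determined by $\alpha$ and the metric at the boundary.

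Let $U(t,z)$ solve $\partial_tU+\A(\phi_tz)U=0$ with $U(0,z)=\id$. For $z\in\partial SM$ set
\[
C(z)=U(\ttau(z),z)^{-1},\qquad If(z)=\int_0^{\ttau(z)}U(t,z)^{-1}f(\phi_tz)\,dt .
\]
Both are smooth on $\partial SM$, and on $\partial_+SM$ the second formula gives the ray transform. The identity $U(t+t',z)=U(t,\phi_{t'}z)U(t',z)$ shows that $C\circ\alpha=C^{-1}$, so $\sigma^2=\id$. It also shows that $\sigma If=-If$. For $-\A^*$, the matrices $U$ and $C$ are replaced by $(U^*)^{-1}$ and $(C^*)^{-1}$. Inside $C^\infty(\partial SM)$ we define
\[
\cS=\{\sigma w=w\},\qquad \cS_*=\{\sigma_*\omega=\omega\},\qquad \cD=\{\sigma u=-u\}.
\]
Elements of these spaces are determined by their restrictions to $\partial_+SM$. Elements of $\cD$ vanish where $\mu=0$, and therefore $\cD=\ttau\cS$.

Put $B=\sigma-\id$. Integration along geodesics gives
\begin{equation}\label{eq:ftc}
I\big((X+\A)v\big)=B(v|_{\partial SM}),\qquad v\in C^\infty(SM).
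\end{equation}

\subsection{Fourier analysis in the fibres}
Let $V$ generate the positive rotation of the fibres, and let $\Omega_k$ be the space of $u\in C^\infty(SM)$ with $Vu=iku$. A smooth function has an expansion $u=\sum u_k$ with $u_k\in\Omega_k$. We write $\Omega_{\ge k}$, $\Omega_{\le k}$ and $\Omega_{[p,q]}$ for the smooth functions whose modes lie in the indicated range, with $\Omega_{[p,q]}=0$ if $p>q$. A superscript $\partial$ denotes the corresponding spaces on $\partial SM$. Since $X$ changes degrees by $\pm1$ \cite[Chapter 6]{book},
\[
(X+\A)\,\Omega_k\subset\Omega_{[k-1,k+1]} .
\]
On both $SM$ and $\partial SM$ we use the Szeg\H o projections $\Pi_ku=\sum_{j\ge k}u_j$, which are continuous on $C^\infty$. The fibrewise Hilbert transform $\cH$ is given by $\id+i\cH=\Pi_0+\Pi_1$.

\subsection{Smooth solutions of the transport equation}

\begin{Theorem}[Bohr--Paternain {\cite[Theorem 1.3]{BP}}]\label{thm:BP}
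Let $\mathbb B$ be a smooth $n\times n$ matrix function on $SM$ with no modes of degree less than $-1$. There is a smooth $F:SM\to GL(n,\C)$ such that $(X+\mathbb B)F=0$ and neither $F$ nor $F^{-1}$ has negative modes.
\end{Theorem}

\begin{Lemma}\label{lem:sharp}
Each $w\in\cS$ is the boundary value of a unique $w^\sharp\in C^\infty(SM)$ with $(X+\A)w^\sharp=0$, and every smooth solution arises in this way. The map $w\mapsto w^\sharp$ is continuous.
\end{Lemma}

\begin{proof}
For $\A=0$ the correspondence is \cite[Lemma 1.1]{PU05}. In general, take $F$ from Theorem \ref{thm:BP} with $\mathbb B=\A$. Then $(X+\A)(Fv)=FXv$ and $\sigma(Fh)=F\,(h\circ\alpha)$, which reduces the claim to $\A=0$. Continuity follows from the open mapping theorem.
\end{proof}

For $\omega\in\cS_*$, the symbol $\omega^\sharp$ denotes the extension that solves $(X-\A^*)\omega^\sharp=0$.

\section{The range and the projection onto it}\label{sec:range}

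Fix a smooth positive definite Hermitian matrix function $G$ on $\partial SM$ with
\begin{equation}\label{eq:G}
G\circ\alpha=C^*GC .
\end{equation}
One choice made from the boundary data is $G_0=\frac12(\id+(CC^*)^{-1})$. It equals $\id$ for unitary pairs. We give $L^2=L^2(\partial SM,\C^n)$ the inner product
\[
\langle h,h'\rangle=\frac12\int_{\partial SM}(Gh,h')_{\C^n}\,\frac{\mu}{\ttau}\,d\Sigma^2,
\]
with norm $\|\cdot\|$, and denote adjoints by $\dagger$. By \eqref{eq:G}, $\sigma$ is unitary. Thus $R_\pm=\frac12(\id\pm\sigma)$ are orthogonal projections, and $B=-2R_-$.

Condition \eqref{eq:G} also says that $G\sigma=\sigma_*G$. Hence $Ju=Gu/\ttau$ defines a bijection $J:\cD\to\cS_*$. For $u,u'\in\cD$ and $\omega\in\cS_*$ we have
\begin{equation}\label{eq:pairing}
[u,\omega]:=\int_{\partial_+SM}(u,\omega)_{\C^n}\,\mu\,d\Sigma^2=\frac12\int_{\partial SM}(u,\omega)_{\C^n}\,\mu\,d\Sigma^2,
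\qquad [u,Ju']=\langle u,u'\rangle .
\end{equation}

\begin{Definition}
For $k\in\Z$ let $P_k=B\,\Pi_kR_+$, a bounded operator on $L^2$. Let $\Lambda_k$ be the orthogonal projection onto the closure of its range. By the spectral theorem, for $0<c\le\|P_k\|^{-2}$ it is the strong limit
\begin{equation}\label{eq:limit}
\Lambda_k=\lim_{d\to\infty}\big(\id-(\id-cP_kP_k^\dagger)^d\big).
\end{equation}
Put
\[
Z_k^+=(\id-\Lambda_k)R_-\Pi_kR_-,\qquad Z_k^-=(\id-\Lambda_k)R_-(\id-\Pi_k)R_- ,
\]
and for $p<q$ define
\[
E=R_--Z_q^+-Z_{p+1}^-,\qquad \Lambda_{p,q}=E\,(\id+E-E^\dagger)^{-1}.
\]
\end{Definition}

The inverse exists because $E-E^\dagger$ is skew-adjoint. The formula for $\Lambda_{p,q}$ is the device of Kerzman and Stein \cite{KS}, and \eqref{eq:limit} is Landweber's iteration. Note that $\Lambda_{k-1,k}=\Lambda_k$. With $G=G_0$, all these operators depend only on $\alpha$, $C$ and the metric at the boundary.

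\begin{Theorem}\label{thm:main}
Let $(M,g)$ be a simple surface, $\A$ any pair and $p<q$. For $u\in\cD$ the following are equivalent:
\begin{enumerate}
\item $u=If$ for some $f\in\Omega_{[p,q]}$;
\item $[u,\omega]=0$ for all $\omega\in\cS_*$ that belong to $\Ob_{\ge q+1}$ or to $\Ob_{\le p-1}$;
\item $\Lambda_{p,q}u=u$;
\item $u=P_qw+Bh$ for some $w\in\cS$ and $h\in\Ob_{[p+1,q-1]}$.
\end{enumerate}
Moreover, the following hold for all $s\in\R$ and $k\in\Z$.
\begin{enumerate}
\item[(a)] $\Lambda_{p,q}$ is the orthogonal projection onto the $L^2$-closure of $I(\Omega_{[p,q]})$. It is bounded on $H^s(\partial SM)$ and maps $C^\infty(\partial SM)$ onto $I(\Omega_{[p,q]})$.
\item[(b)] There is an operator $P_k^+$, independent of $s$ and bounded on $H^s(\partial SM)$, with $P_kP_k^+=\Lambda_k$. In particular $P_k$ has closed range in $H^s(\partial SM)$.
\item[(c)] The limit \eqref{eq:limit} converges in the operator norm of $H^s(\partial SM)$, at a geometric rate independent of $s$.
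\end{enumerate}
\end{Theorem}

Condition (4) is the analogue of Theorem \ref{thm:PSU}, and its equivalence with (1) follows quickly from Theorem \ref{thm:BP}. The substance of the theorem is the sufficiency of (2) and (3), together with (a)--(c).

\section{Connections and symmetric tensors}\label{sec:tensor}

In this section $\Phi=0$. Let $\ant(x,v)=(x,-v)$, and say that $h$ has \emph{parity} $m$ if $h\circ\ant=(-1)^mh$. Symmetric $m$-tensors correspond to the elements of $\Omega_{[-m,m]}$ of parity $m$.

Reversing geodesics gives $\ttau\circ\ant=-\ttau$ and $U(-t,\ant z)=U(t,z)$. Therefore $\ant^*$ commutes with $\sigma$ and $\sigma_*$, and
\begin{equation}\label{eq:parity}
I(f\circ\ant)=-(If)\circ\ant .
\end{equation}
We assume $G\circ\ant=G$, which holds for $G_0$. Then $\ant^*$ is unitary.

\begin{Theorem}\label{thm:tensor}
Let $A$ be any complex connection on a simple surface and let $m\ge0$. For $u\in\cD$ the following are equivalent:
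\begin{enumerate}
\item $u$ is in the range of $I_A^m$;
\item $u$ has parity $m+1$, and $[u,\omega]=0$ for all $\omega\in\cS_*$ of parity $m$ in $\Ob_{\ge m+2}$ or $\Ob_{\le -m-2}$;
\item $u=B\cH w+Bh$, where $w\in\cS$ and $h\in\Ob_{[-m+1,m-1]}$ have parity $m+1$.
\end{enumerate}
The operator $\frac12(\id-(-1)^m\ant^*)\Lambda_{-m-1,m}$ is the orthogonal projection onto the closure of the range of $I_A^m$. It is bounded on every $H^s$ and maps smooth functions onto that range.
\end{Theorem}

\begin{proof}
The elements of parity $m$ in $\Omega_{[-m-1,m]}$ are exactly the $m$-tensors. By \eqref{eq:parity}, the range of $I_A^m$ is therefore the part of parity $m+1$ of $I(\Omega_{[-m-1,m]})$. We apply Theorem \ref{thm:main} with $p=-m-1$ and $q=m$.

If $u$ has parity $m+1$, then by \eqref{eq:pairing} only the part of $\omega$ of parity $m$ contributes to $[u,\omega]$. This gives (2). In condition (4) of Theorem \ref{thm:main} we may replace $w$ and $h$ by their parts of parity $m+1$. For such $w$ we have $\Pi_mw-\frac12(\id+i\cH)w\in\Ob_{[0,m-1]}$, and $Bw=0$. This gives (3). Finally, the unitary involution $\ant^*$ preserves $I(\Omega_{[-m-1,m]})$, so it commutes with $\Lambda_{-m-1,m}$. The last assertions follow from Theorem \ref{thm:main}(a).
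\end{proof}

The operators $P_-$ and $P_+$ of Theorem \ref{thm:PSU} are the restrictions of $B\cH$ to odd and even elements of $\cS$. For $m=0$, condition (3) reads $u=P_-w$. For $m=1$ it reads $u=P_+w+Bh$ with $h\in C^\infty(\partial M,\C^n)$.

\begin{Remark}
Take the Euclidean disc with $A=0$ and $m=0$, and write $v=e^{i\varphi}$. The first integrals $(x\cdot v^\perp)^je^{ik\varphi}$, with $|k|>j$ and $k-j$ even, are test functions in (2). They give the Helgason--Ludwig conditions.
\end{Remark}

\section{Adjoints and the normal operator}\label{sec:adj}

The three lemmas of this section are used in the proof of Theorem \ref{thm:main} and do not depend on it. They are variants of the surjectivity results in \cite{PSU,MP,BP}.

\subsection{One-sided solutions}

\begin{Lemma}\label{lem:solve}
For every pair $\A$ and every $k\in\Z$, the maps $X+\A:\Omega_{\ge k}\to\Omega_{\ge k-1}$ and $X+\A:\Omega_{\le k}\to\Omega_{\le k+1}$ are onto.
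\end{Lemma}

\begin{proof}
Let $b\in\Omega_{\ge-1}$ be scalar, and take $F$ from Theorem \ref{thm:BP} with $\mathbb B=b$. On each fibre $F$ extends to a holomorphic function without zeros in the disc. Since $M$ is simply connected, $F=e^{-v}$ for some $v\in\Omega_{\ge0}$, and then $Xv=b$. This proves the first claim for $\A=0$ and $k=0$.

For general $\A$ and $f\in\Omega_{\ge-1}$, take $F$ with $\mathbb B=\A$ and solve $Xv=F^{-1}f$ with $v\in\Omega_{\ge0}$. Then $Fv\in\Omega_{\ge0}$ and $(X+\A)(Fv)=f$.

To change $k$ we proceed as in \cite{PSU}. Choose a scalar $\chi\in\Omega_1$ with $|\chi|=1$. Then $\chi^{-k}(X+\A)\chi^k=X+\A+k\chi^{-1}X\chi$, and $\A+k\chi^{-1}X\chi$ is again a pair. The second claim follows from the first by complex conjugation.
\end{proof}

\subsection{The adjoint}
For $\omega\in\cS_*$ put $I_{p,q}^*\omega=\sum_{k=p}^q\omega^\sharp_k$. Since $\omega^\sharp(\phi_tz)=(U(t,z)^*)^{-1}\omega(z)$, Santal\'o's formula gives
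\begin{equation}\label{eq:adjoint}
[If,\omega]=(f,I^*_{p,q}\omega)_{L^2(SM)},\qquad f\in\Omega_{[p,q]} .
\end{equation}
Call $f\in\Omega_{[p,q]}$ \emph{solenoidal} if $((X-\A^*)f)_k=0$ for $p<k<q$. When $q=p+1$ this is no restriction.

\begin{Lemma}\label{lem:adjoint}
For $p<q$, the range of $I^*_{p,q}$ is the space of solenoidal elements of $\Omega_{[p,q]}$.
\end{Lemma}

\begin{proof}
For $p<k<q$, the $k$th mode of $(X-\A^*)\omega^\sharp=0$ involves only $I^*_{p,q}\omega$. Hence $I^*_{p,q}\omega$ is solenoidal.

Conversely, let $f$ be solenoidal. Then $(X-\A^*)f=b_++b_-$ with $b_+\in\Omega_{\ge q}$ and $b_-\in\Omega_{\le p}$. By Lemma \ref{lem:solve} there are $v_+\in\Omega_{\ge q+1}$ and $v_-\in\Omega_{\le p-1}$ with $(X-\A^*)v_\pm=b_\pm$. The boundary value $\omega$ of $f-v_+-v_-$ lies in $\cS_*$ and satisfies $I_{p,q}^*\omega=f$.
\end{proof}

\subsection{Factorization of $P_k$}
For $w\in\cS$ put $\cF_kw=(X+\A)\Pi_kw^\sharp$.

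\begin{Lemma}\label{lem:factor}
The map $\cF_k$ is continuous from $\cS$ onto $\Omega_{[k-1,k]}$, and $P_k=I\cF_k$ on $\cS$. There are an integer $r\ge1$ and a constant $c_0$ such that for every $f\in\Omega_{[k-1,k]}$:
\begin{enumerate}
\item $f=\cF_kw$ for some $w\in\cS$ with $\|w\|\le c_0\|f\|_{H^r(SM)}$;
\item $\|f\|_{L^2(SM)}^2\le c_0\|If\|\,\|f\|_{H^r(SM)}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $\cF_kw=-(X+\A)(\id-\Pi_k)w^\sharp$, so $\cF_kw\in\Omega_{\ge k-1}\cap\Omega_{\le k}$. Continuity follows from Lemma \ref{lem:sharp}, and the factorization from \eqref{eq:ftc}.

Given $f\in\Omega_{[k-1,k]}$, Lemma \ref{lem:solve} provides $v_+\in\Omega_{\ge k}$ and $v_-\in\Omega_{\le k-1}$ with $(X+\A)v_\pm=f$. The boundary value $w$ of $v_+-v_-$ lies in $\cS$ and satisfies $\cF_kw=f$. The open mapping theorem for Fr\'echet spaces now gives (1).

The same theorem applies to $I^*_{k-1,k}$, which is onto by Lemma \ref{lem:adjoint}. After increasing $r$, we obtain $\omega\in\cS_*$ with $I^*_{k-1,k}\omega=f$ and $\|\omega\|\le c_1\|f\|_{H^r}$, where $c_1$ is independent of $f$. By \eqref{eq:adjoint}, $\|f\|^2_{L^2}=[If,\omega]$, and (2) follows.
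\end{proof}

\subsection{The normal operator}
Define $N_{p,q}=I^*_{p,q}JI:\Omega_{[p,q]}\to\Omega_{[p,q]}$.

\begin{Theorem}\label{thm:normal}
Let $\A$ be any pair on a simple surface and let $p<q$. The range of $N_{p,q}$ is the space of solenoidal elements, and its kernel is that of $I$. In particular $N_{k-1,k}$ is an isomorphism of $\Omega_{[k-1,k]}$. If $\Phi=0$ and $G\circ\ant=G$, then $N_{k-1,k}$ restricts to an isomorphism of $\Omega_k$.
\end{Theorem}

\begin{proof}
By \eqref{eq:pairing} and \eqref{eq:adjoint}, $(f',N_{p,q}f)=\langle If',If\rangle$ for all $f,f'\in\Omega_{[p,q]}$. This identifies the kernel.

By Lemma \ref{lem:adjoint} the range consists of solenoidal elements, and any solenoidal $b$ can be written as $b=I^*_{p,q}Ju$ with $u\in\cD$. Theorem \ref{thm:main}(a) gives $f\in\Omega_{[p,q]}$ with $If=\Lambda_{p,q}u$. For all $f'\in\Omega_{[p,q]}$,
\[
(f',N_{p,q}f)=\langle If',\Lambda_{p,q}u\rangle=\langle If',u\rangle=(f',b),
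\]
so $N_{p,q}f=b$.

The operator $N_{k-1,k}$ is also injective, by Lemma \ref{lem:factor}(2), and its inverse is continuous by the open mapping theorem. If $\Phi=0$ and $G\circ\ant=G$, then $I$ and $J$ both reverse parity while $\omega\mapsto\omega^\sharp$ preserves it. Hence $N_{k-1,k}$ preserves each of $\Omega_{k-1}$ and $\Omega_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MM}]
Take $\A=0$, $n=1$, $k=0$ and $G=\tau/\mathbf t$, extended to $\partial SM$ by $\alpha$-invariance. Then $I_0^*\mathbf t^{-1}I_0f=2\pi\big((G\,If/\ttau)^\sharp\big)_0$. The function $If/\ttau$ is even, so the odd part of $G$ contributes nothing. We may therefore replace $G$ by $\frac12(G+G\circ\ant)$ and apply Theorem \ref{thm:normal}.
\end{proof}

\begin{Remark}
When $\Phi\neq0$, we do not obtain a test in terms of boundary data for the transform on $\Omega_0$ alone. What follows from the above is that $u\in\cD$ lies in $I(\Omega_0)$ if and only if $[u,\omega]=0$ whenever $\omega\in\cS_*$ and $\omega_0^\sharp=0$. Necessity is clear from \eqref{eq:adjoint}. For sufficiency, the test functions of Theorem \ref{thm:main} for $[p,q]=[-1,0]$ annihilate $I(\Omega_0)$, so they satisfy $\omega^\sharp_0=0$. Hence $u=I(f_{-1}+f_0)$. Choosing $\omega$ with $I^*_{-1,0}\omega=f_{-1}$ then gives $f_{-1}=0$.
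\end{Remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We call an operator on $\partial SM$ \emph{smoothing} if it is bounded from $H^{-s}$ to $H^s$ for all $s$. We write $T\equiv T'$ if $T-T'$ is smoothing. The proof depends on two statements.

\begin{Lemma}\label{lem:calculus}
There is a unital algebra $\fB$ of bounded operators on $L^2$, containing $\sigma$ and all $\Pi_k$, with the following properties.
\begin{enumerate}
\item Every $T\in\fB$ is bounded on every $H^s$, and $T^\dagger\in\fB$.
\item If $T\in\fB$ is invertible on $L^2$, then $T^{-1}\in\fB$. If $\Gamma$ is a circle in the $L^2$ resolvent set of $T\in\fB$ and $\varphi\in C(\Gamma)$, then $\int_\Gamma\varphi(\zeta)(\zeta-T)^{-1}d\zeta$ belongs to $\fB$. Its norm on $H^s$ is at most $c_s\sup|\varphi|$, with $c_s$ independent of $\varphi$.
\end{enumerate}
Furthermore, the commutator of $\Pi_k$ and $\sigma\Pi_k\sigma$ is smoothing for every $k$.
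\end{Lemma}

\begin{Proposition}\label{prop:closed}
The operator $P_k$ has closed range in $L^2$.
\end{Proposition}

We first deduce the theorem. The proposition and then the lemma are proved afterwards.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\cR=I(\Omega_{[p,q]})$, $\cD_{\ge k}=B\,\Ob_{\ge k}$ and $\cD_{\le k}=B\,\Ob_{\le k}$.

\emph{Step 1: the parametrization.} We claim that
\begin{equation}\label{eq:three}
\cR=\cD_{\ge p+1}\cap\cD_{\le q-1}=P_q\cS+B\,\Ob_{[p+1,q-1]} .
\end{equation}
The first space is contained in the second by Lemma \ref{lem:solve} and \eqref{eq:ftc}.

Suppose that $u=Bh_+=Bh_-$ with $h_+\in\Ob_{\ge p+1}$ and $h_-\in\Ob_{\le q-1}$. Then $w=h_+-h_-$ lies in $\cS$ and $\Pi_qw=\Pi_qh_+$. Thus $u=P_qw+B(\id-\Pi_q)h_+$ lies in the third space.

Finally, $P_q\cS\subset\cR$ by Lemma \ref{lem:factor}. Any $h\in\Ob_{[p+1,q-1]}$ has an extension $v\in\Omega_{[p+1,q-1]}$, and $Bh=I((X+\A)v)\in\cR$. This proves \eqref{eq:three}, and with it the equivalence of (1) and (4).

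\emph{Step 2: the operators $\Lambda_k$.} Let $P=P_k$, which belongs to $\fB$. By Proposition \ref{prop:closed}, the nonzero spectrum of $PP^\dagger$ lies in $[\varepsilon,\|P\|^2]$ for some $\varepsilon>0$. Choose $\delta$ with $1-c\varepsilon<\delta<1$. The circle $\Gamma=\{|1-c\zeta|=\delta\}$ encloses the nonzero spectrum and does not enclose $0$. Put
\[
T_\varphi=\frac1{2\pi i}\int_\Gamma\varphi(\zeta)(\zeta-PP^\dagger)^{-1}d\zeta\ \in\fB .
\]
Then $\Lambda_k=T_1$, and $P_k^+:=P^\dagger T_{1/\zeta}$ satisfies $PP_k^+=\Lambda_k$. The range of $P$ on $H^s$ is thus the kernel of $\id-\Lambda_k$, which proves (b).

The error at the $d$th stage of \eqref{eq:limit} is $T_\varphi$ with $\varphi=(1-c\zeta)^d$. Its norm on $H^s$ is $O(\delta^d)$, which proves (c).

The operator $P_k^+$ maps smooth functions into $\cS$, since $P^\dagger=R_+P^\dagger$. Together with \eqref{eq:three} for $[p,q]=[k-1,k]$, this gives
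\begin{equation}\label{eq:Lk}
\Lambda_kC^\infty=P_k\cS=\cD_{\ge k}\cap\cD_{\le k-1}.
\end{equation}

\emph{Step 3: the projection $\Lambda_{p,q}$.} Let $u\in\cD$. By the definition of $Z_k^\pm$ and \eqref{eq:Lk},
\[
u=\Lambda_ku+Z_k^+u+Z_k^-u,\qquad Z_k^+u\in\cD_{\ge k},\qquad Z_k^-u\in\cD_{\le k-1}.
\]
In particular $u-Z_k^+u\in\cD_{\le k-1}$ and $u-Z_k^-u\in\cD_{\ge k}$. If $u\in\cD_{\le k-1}$, then
\[
R_-\Pi_ku=u-R_-(\id-\Pi_k)u\in\cD_{\ge k}\cap\cD_{\le k-1},
\]
so $Z_k^+u=0$ by \eqref{eq:Lk}. The same argument applies to $Z_k^-$. We conclude that
\begin{equation}\label{eq:kernels}
\cD\cap\ker Z_k^+=\cD_{\le k-1},\qquad \cD\cap\ker Z_k^-=\cD_{\ge k}.
\end{equation}

Since $p\le q-1$, we have $Eu=(u-Z_q^+u)-Z^-_{p+1}u\in\cD_{\le q-1}$. Similarly $Eu\in\cD_{\ge p+1}$. Hence $Eu\in\cR$ by \eqref{eq:three}. By \eqref{eq:kernels}, $E$ is the identity on $\cR$. As $E=ER_-$, it follows that $E\in\fB$ is an idempotent with $EC^\infty=\cR$. Its range on $L^2$ is the closure of $\cR$.

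Let $\Lambda$ be the orthogonal projection onto this closure. Then $\Lambda E=E$ and $\Lambda E^\dagger=(E\Lambda)^\dagger=\Lambda$, so $\Lambda(\id+E-E^\dagger)=E$. Thus $\Lambda=\Lambda_{p,q}$. By Lemma \ref{lem:calculus}, $(\id+E-E^\dagger)^{-1}$ belongs to $\fB$ and is a bijection of $C^\infty$. This proves (a) and the equivalence of (1) and (3).

\emph{Step 4: the moment conditions.} An element $\omega\in\cS_*$ satisfies $C^*\omega=\omega\circ\alpha$. The change of variables $\alpha$ therefore gives
\[
[Bh,\omega]=-\int_{\partial SM}(h,\omega)_{\C^n}\,\mu\,d\Sigma^2,\qquad h\in C^\infty(\partial SM).
\]
So $\omega$ annihilates $\cD_{\le q-1}$ if and only if $\mu\omega\in\Ob_{\ge q}$.

Let $\theta$ be the angle from the tangent of $\partial M$ to $v$, so that $\mu=\sin\theta$. Write $\omega=\sum\hat\omega_je^{ij\theta}$. The condition $\mu\omega\in\Ob_{\ge q}$ says that $\hat\omega_j=\hat\omega_{j-2}$ for all $j\le q$. The coefficients tend to zero, so this is equivalent to $\omega\in\Ob_{\ge q+1}$. In the same way, $\omega$ annihilates $\cD_{\ge p+1}$ if and only if $\omega\in\Ob_{\le p-1}$. By \eqref{eq:three}, (1) implies (2).

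Now assume (2), and put $u'=(Z_q^+)^\dagger Z_q^+u$. This function is smooth because $Z_q^+\in\fB$, and it lies in $\cD$ because $Z_q^+=Z_q^+R_-$. By \eqref{eq:kernels} it is orthogonal to $\cD_{\le q-1}$. Thus $Ju'$ annihilates $\cD_{\le q-1}$, and so $Ju'\in\cS_*\cap\Ob_{\ge q+1}$. Therefore
\[
0=[u,Ju']=\langle u,u'\rangle=\|Z_q^+u\|^2 .
\]
Similarly $Z^-_{p+1}u=0$. Now (1) follows from \eqref{eq:kernels} and \eqref{eq:three}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:closed}]
Write $P=P_k$, $\Pi=\Pi_k$, $\Pi'=\sigma\Pi\sigma$ and $D=\Pi'-\Pi$, so that $P=DR_+$. The idempotents $\Pi$ and $\Pi'$ commute modulo smoothing operators, and hence
\[
D^3-D=\Pi\Pi'\Pi-\Pi'\Pi\Pi'\equiv0 .
\]
Since $\sigma D=-D\sigma$, the operator $D^2$ commutes with $R_+$. We obtain
\begin{equation}\label{eq:PDP}
PDP=D^3R_+\equiv P .
\end{equation}

\emph{Step 1: an identity for $P^\dagger P$.} Suppose that $T,S\in\fB$ satisfy $TST\equiv T$, and let $Q=ST$. Then $Q^\dagger T^\dagger\equiv T^\dagger$, so $(\id+Q-Q^\dagger)T^\dagger\equiv STT^\dagger$. By Lemma \ref{lem:calculus}(2), $T^\dagger\equiv L'TT^\dagger$ for some $L'\in\fB$.

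By \eqref{eq:PDP} this applies to both $T=P$ and $T=P^\dagger$. We get $P^\dagger\equiv L_1PP^\dagger$ and $P\equiv L_2P^\dagger P$ with $L_1,L_2\in\fB$. Consequently $Y=P^\dagger P$ satisfies $Y\equiv L_1PY\equiv L_1L_2Y^2$. That is,
\begin{equation}\label{eq:Y}
Y=LY^2+K,\qquad L\in\fB,\quad K\text{ smoothing}.
\end{equation}

\emph{Step 2: small singular values.} Suppose that the range of $P$ is not closed. Then the spectrum of $Y$ contains arbitrarily small $t>0$. Take such a $t$ with $t\|L\|<1$, and unit vectors $w_j$ with $(Y-t)w_j\to0$. By \eqref{eq:Y},
\[
(\id-tL)w_j=t^{-1}Kw_j+o(1).
\]
As $K$ is compact, a subsequence converges to a unit eigenvector $w_t$ of $Y$. It satisfies $w_t=t^{-1}(\id-tL)^{-1}Kw_t$, and so it is smooth by Lemma \ref{lem:calculus}.

For each $s$, the Neumann series bounds $(\id-tL)^{-1}$ on $H^s$ uniformly for small $t$. Also $w_t$ lies in the range of $P^\dagger$. Thus, along a sequence $t\to0$,
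\[
w_t\in\cS,\qquad w_t\perp\ker P,\qquad\|w_t\|=1,\qquad\|Pw_t\|=t^{1/2},\qquad\|w_t\|_{H^s}=O(t^{-1})
\]
for every $s$.

\emph{Step 3: the interior estimate.} Let $f_t=\cF_kw_t$, and take $r$ from Lemma \ref{lem:factor}. Continuity of $\cF_k$ gives $\|f_t\|_{H^{10r}}=O(t^{-1})$. Since $If_t=Pw_t$, Lemma \ref{lem:factor}(2) gives $\|f_t\|_{L^2}^2\le c_0t^{1/2}\|f_t\|_{H^r}$. Interpolation on $SM$ yields, with constants independent of $t$,
\[
\|f_t\|_{H^r}\lesssim\|f_t\|_{L^2}^{9/10}\,\|f_t\|_{H^{10r}}^{1/10}
\lesssim\big(t^{1/2}\|f_t\|_{H^r}\big)^{9/20}\,t^{-1/10}.
\]
Hence $\|f_t\|_{H^r}^{11/20}\lesssim t^{1/8}$, and $f_t\to0$ in $H^r$.

By Lemma \ref{lem:factor}(1) there are $w_t'\in\cS$ with $\cF_kw'_t=f_t$ and $\|w_t'\|\to0$. Then $w_t-w_t'\in\ker P$, so $1=\langle w_t,w_t'\rangle\to0$. This is a contradiction.
\end{proof}

For Lemma \ref{lem:calculus} we use coordinates in which the scattering relation becomes that of the Euclidean disc. On discs of constant curvature, the function $\psi$ below is essentially the scattering signature of \cite{MiM}.

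\begin{Lemma}\label{lem:coords}
There are smooth coordinates $(\beta,\psi)\in(\R/2\pi\Z)^2$ on $\partial SM$ such that $\beta$ is a coordinate on $\partial M$, $V\psi>0$, and
\[
\alpha(\beta,\psi)=(\beta+2\psi,-\psi).
\]
\end{Lemma}

\begin{proof}
Parametrize $\partial M$ by $\beta\in\R/2\pi\Z$ so that its unit tangent $T$ and $\nu$ form a positive frame. Write $v=\cos\theta\,T+\sin\theta\,\nu$, so that $V=\partial_\theta$. The base point of $\alpha(\beta,\theta)$ is $\beta+2\psi(\beta,\theta)$ for a unique smooth $\psi:\R^2\to\R$ with $\psi(\beta,0)=0$. This function is $2\pi$-periodic in $\beta$.

The base point in question is $\gamma(\ttau)$, where $\gamma$ is the geodesic with initial vector $(\beta,\theta)$. Its $\theta$-derivative is
\[
\mathcal Y(\ttau)+(\partial_\theta\ttau)\,\dot\gamma(\ttau),
\]
where $\mathcal Y$ is a nonzero Jacobi field orthogonal to $\gamma$ with $\mathcal Y(0)=0$. If $\ttau\ne0$, the first term is nonzero because there are no conjugate points. If $\ttau=0$, the second term is nonzero because $\sin\theta/\ttau$ is smooth and positive. At $\theta=0$ it is a positive multiple of $T$. Hence $\partial_\theta\psi>0$ everywhere.

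A simple surface has no geodesic loops, so $\psi\in\pi\Z$ exactly when $\theta\in\pi\Z$. It follows that $\psi(\beta,2\pi)=2\pi$. The difference $\psi(\beta,\theta+2\pi)-\psi(\beta,\theta)$ is continuous with values in $\pi\Z$, so it equals $2\pi$. Thus $(\beta,\psi)$ are coordinates.

Write $\alpha(\beta,\psi)=(\beta+2\psi,\psi')$. From $\alpha^2=\id$ we get $\psi+\psi'\in\{0,\pi\}$ modulo $2\pi$. Since $\alpha$ fixes the circle $\psi=0$, continuity gives $\psi'=-\psi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:calculus}]
Index the Fourier basis of the torus by $\xi=(j,l)\in\Z^2$ with $j+l$ even:
\[
e_{j,l}=\exp\big(ij\psi+i\tfrac{j+l}2\beta\big).
\]
Lemma \ref{lem:coords} gives $\alpha^*e_{j,l}=e_{l,j}$. We describe an operator $T$ by its matrix $T(\xi,\xi')$ in this basis, with $n\times n$ blocks as entries.

\emph{Step 1: two ideals.} Define three classes of operators by requiring, for every $d$,
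\begin{align*}
\fA:&\quad |T(\xi,\xi')|\le c_d(1+|\xi-\xi'|)^{-d},\\
\fJ_1:&\quad |T(\xi,\xi')|\le c_d(1+|\xi-\xi'|+|j|)^{-d},\\
\fJ_2:&\quad |T(\xi,\xi')|\le c_d(1+|\xi-\xi'|+|l|)^{-d}.
\end{align*}
This is an elementary version of the calculus of bisingular operators \cite{Ro}. By Peetre's inequality, $\fA$ is an algebra and $\fJ_1,\fJ_2$ are two-sided ideals in it. Operators in $\fJ_1\cap\fJ_2$ have rapidly decreasing matrices, so they are smoothing.

The algebra $\fA$ contains multiplication by any smooth matrix function. Conjugation by $\alpha^*$ preserves $\fA$ and exchanges $\fJ_1$ and $\fJ_2$. The same is then true of conjugation by $\sigma=C\alpha^*$.

\emph{Step 2: the Szeg\H o projections.} Let $\Pi^\circ\in\fA$ be the projection onto the span of the $e_{j,l}$ with $j\ge0$. On each fibre,
\[
\Pi_0h(\theta)=\frac12h(\theta)+\frac1{2\pi}\,\mathrm{p.v.}\!\int\frac{h(\theta')\,d\theta'}{1-e^{i(\theta-\theta')}},
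\]
and $\Pi^\circ$ is given by the same formula in the variable $\psi$. The principal value is unaffected by the change of variables $\theta=\theta(\beta,\psi)$. The function
\[
\frac{\partial_\psi\theta(\beta,\psi')}{1-e^{i(\theta(\beta,\psi)-\theta(\beta,\psi'))}}-\frac1{1-e^{i(\psi-\psi')}}
\]
is smooth, since the simple poles at $\psi=\psi'$ cancel. Also $\Pi_k-\Pi_0$ involves only finitely many modes. Therefore
\[
(\Pi_k-\Pi^\circ)h(\beta,\psi)=\int\kappa(\beta,\psi,\psi')\,h(\beta,\psi')\,d\psi'
\]
with $\kappa$ smooth on the three-torus. Up to a fixed constant, the $(\xi,\xi')$ entry of this operator is the Fourier coefficient of $\kappa$ at $(\frac12(j+l-j'-l'),\,j,\,-j')$. Hence $\Pi_k-\Pi^\circ\in\fJ_1$, and in particular $\Pi_k\in\fA$.

\emph{Step 3: the commutator.} Let $T\in\fA$. The $(\xi,\xi')$ entry of $\Pi^\circ T-T\Pi^\circ$ is $(1_{j\ge0}-1_{j'\ge0})T(\xi,\xi')$, which vanishes unless $|j|\le|j-j'|$. So this commutator is in $\fJ_1$. By Step 2, the commutator of $\Pi_k$ with any element of $\fA$ is in $\fJ_1$.

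Conjugating by $\sigma$, we see that the commutator of $\sigma\Pi_k\sigma$ with any element of $\fA$ is in $\fJ_2$. Both $\Pi_k$ and $\sigma\Pi_k\sigma$ belong to $\fA$. Their commutator therefore lies in $\fJ_1\cap\fJ_2$ and is smoothing.

\emph{Step 4: the algebra $\fB$.} We use a standard construction, as in \cite{CM}. Let $\Theta e_\xi=(1+|\xi|)e_\xi$. Define $\fB$ to be the set of bounded $T$ for which
\[
t\mapsto T_t=e^{it\Theta}Te^{-it\Theta}
\]
is smooth in the operator norm. This is a unital algebra, closed under the adjoint $T\mapsto T^*$ of $L^2(d\beta\,d\psi)$. It contains $\alpha^*$, which commutes with $\Theta$.

It also contains $\fA$. Indeed, $T_t$ has entries $e^{it(|\xi|-|\xi'|)}T(\xi,\xi')$ and $\big||\xi|-|\xi'|\big|\le|\xi-\xi'|$, so Schur's test bounds all $t$-derivatives. In particular $\sigma$ and $\Pi_k$ belong to $\fB$. We have $T^\dagger=W^{-1}T^*W$ for a smooth positive matrix function $W$, so $\fB$ is closed under $\dagger$.

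For $T\in\fB$ put $T^{(a)}=(-i\partial_t)^aT_t|_{t=0}$. This is a bounded operator with entries $(|\xi|-|\xi'|)^aT(\xi,\xi')$. For integers $s\ge0$ the binomial theorem gives, on trigonometric polynomials,
\[
\Theta^sT=\sum_{a=0}^s\binom sa\,T^{(a)}\Theta^{s-a}.
\]
Thus $T$ is bounded on $H^s$, with norm controlled by the $L^2$ norms of $T^{(0)},\dots,T^{(s)}$. Duality and interpolation give boundedness for all real $s$. This proves (1).

Finally, inversion is a smooth map on invertible bounded operators. Hence $(T^{-1})_t=(T_t)^{-1}$ is smooth in $t$, and $(\zeta-T_t)^{-1}$ is smooth in $(\zeta,t)\in\Gamma\times\R$. Differentiating under the integral sign and using the bound just obtained proves (2).
\end{proof}

\end{document}
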